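# An elementary proof of Priola's flow theorem for Lévy-driven equations with Hölder drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Priola proved that $dX=b(X)\,dt+dL$ has a unique strong solution and a $C^1$ stochastic flow when $L$ is a Lévy process of stable type with index $\alpha\in[1,2)$ and $b$ is bounded and $\beta$-Hölder with $\beta>1-\alpha/2$. We give a short, self-contained proof of the whole theorem. It uses no Kolmogorov equation, no Itô formula and no theory of stochastic flows. The main estimate comes from a telescoping sum of single Euler steps. The proof also gives path-by-path uniqueness and a flow of diffeomorphisms. A small change in one lemma extends it to all $\alpha\in(0,2)$.

## 1. Introduction

Let $L$ be a Lévy process in $\mathbb R^d$ with
$$
E e^{iu\cdot L_t}=\exp\Big(t\int\big(e^{iu\cdot z}-1-iu\cdot z\,1_{|z|\le1}\big)\,\nu(dz)\Big),
$$
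and let $R_tf(x)=Ef(x+L_t)$. Priola's hypotheses, for an index $\alpha\in(0,2)$, are:

- **(H1)** $R_t$ maps $C_b$ into $C_b^1$, and $\|DR_tf\|_\infty\le c_0t^{-1/\alpha}\|f\|_\infty$ for $0<t\le1$.
- **(H2)** $\int_{|z|\le1}|z|^\sigma\,\nu(dz)<\infty$ for every $\sigma>\alpha$.

We study the equation
$$
X_t=x+\int_0^tb(X_r)\,dr+L_t,\qquad t\ge0. \tag{1}
$$

**Theorem A** (Priola [12, Theorem 1.1]). *Assume (H1) and (H2) with $\alpha\in[1,2)$. Let $b\in C_b^\beta(\mathbb R^d;\mathbb R^d)$ with $\beta\in(1-\alpha/2,1)$. Then:*

*(i) pathwise uniqueness holds for (1), for every $x$;*

*(ii) equation (1) has a strong solution $X^x$, for every $x$;*

*(iii) these solutions can be chosen so that, almost surely, for all $t\ge0$ the map $x\mapsto X_t^x$ is a $C^1$ homeomorphism of $\mathbb R^d$ onto itself.*

We prove the following stronger statement.

**Theorem B.** *Assume (H1) and (H2) with $\alpha\in(0,2)$. Let $b\in C_b^\beta(\mathbb R^d;\mathbb R^d)$ with $\beta\in(1-\alpha/2,1)$. There is an event $\Omega_0$ of probability one such that, for every $\omega\in\Omega_0$:*

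*(a) for every $x$, equation (1) driven by the path $L(\omega)$ has exactly one càdlàg solution $X^x(\omega)$;*

*(b) for every $t\ge0$, the map $x\mapsto X_t^x(\omega)$ is a $C^1$ diffeomorphism of $\mathbb R^d$.*

*Moreover, each $X^x$ is adapted to the completed natural filtration of $L$.*

Theorem A follows at once, on setting $X^x=x+L$ outside $\Omega_0$. In particular, two weak solutions on one stochastic basis with the same noise both equal $X^x$ almost surely, by (a).

### Earlier proofs

Priola's proof [11, 12] begins with Schauder estimates for the nonlocal resolvent equation, which need a separate localization argument at $\alpha=1$. He then extends Itô's formula to functions with Hölder gradient and performs a Zvonkin change of variables. Finally he verifies the hypotheses of Kunita's flow theorems for the transformed equation, whose jump noise is multiplicative.

The same PDE route was developed by several authors.

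- Chen, Song and Zhang [3] obtain flows of diffeomorphisms for time-dependent drifts. They use (H1) when $\alpha>1$ and a stronger pointwise gradient estimate when $\alpha\le1$.
- Chen, Zhang and Zhao [4] prove strong well-posedness for stable-like Lévy measures and all $\alpha\in(0,2)$, using Littlewood–Paley theory. Zhao [18] obtains flows in this range.
- Priola [13] deduces path-by-path uniqueness from strong well-posedness and Lipschitz dependence on $x$ in $L^p$.

The simplest earlier proof of (i) and (ii) that I know is due to Butkovsky, Dareiotis and Gerencsér [2]; see also the lectures [1]. It replaces the PDE by an extension of the stochastic sewing lemma, and applies when $\beta>\max(1-\alpha/2,\,2-2\alpha)$. The well-posedness theorems in [1, 2] do not include (iii).

### What is new

The main contribution is the proof, which makes two simplifications.

1. The regularizing effect of the noise is reduced to one estimate at a fixed time, a bound on $E\,Df(X_t)$ (Lemma 1). It is proved by summing a geometric series, and $\alpha=1$ is not a special case. It takes the place of the Schauder theory in [12] and of the extended sewing lemma in [2].
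2. All probabilistic estimates concern an ordinary differential equation with smooth drift. One compactness argument, at fixed $\omega$, then gives existence, uniqueness, adaptedness and the flow. No stability estimate in the drift and no Yamada–Watanabe theorem is needed.

Beyond basic probability and classical ODE theory, we use only the Lévy–Itô decomposition, the Azuma–Hoeffding inequality, Kolmogorov's continuity criterion and the Arzelà–Ascoli theorem.

Sections 2–5 treat $\alpha\ge1$ and contain the complete proof of Theorem A. Section 6 adds the case $\alpha<1$, which was posed as an open problem in [12]. That case is known for stable-like noises, as described above. To my knowledge it has not been stated before under (H1) and (H2) alone.

### Borrowed ideas

Comparison with a single Euler step was used by Fournier and Printems [8] and by Debussche and Fournier [7] to prove existence of densities. The plan of controlling the Jacobian through Gaussian tails of $\int Db(X_r)\,dr$ is that of Galeati and Gerencsér [9], who treat fractional Brownian noise. The martingale decomposition in Lemma 2 is a simple case of arguments of Davie [5] and Lê [10]. Lemma 3 is the classical bound for linear Young equations, proved by an induction in the spirit of [6]. Deducing uniqueness from a regular flow goes back to van Kampen [17] and, for SDEs, to Shaposhnikov [16]. We use no result from these papers.

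## 2. Preliminaries

We write $[f]_\lambda$ for the $\lambda$-Hölder seminorm and $\|\cdot\|_p$ for the norm in $L^p(\Omega)$, $p<\infty$. Matrices carry the operator norm. *Smooth* means bounded, with bounded derivatives of all orders. Let $\mathcal F_t=\sigma(L_r:r\le t)$ and $E_t=E[\,\cdot\mid\mathcal F_t]$.

**Exponents.** Fix $\theta\in(1-\alpha/2,\beta)$ so close to $\beta$ that $\sigma:=\alpha\beta/\theta\le2$. Since $\sigma>\alpha$, (H2) gives
$$
M:=\int(1\wedge|z|^\sigma)\,\nu(dz)<\infty .
$$
Put $\kappa=1-(1-\theta)/\alpha$. The condition $\theta>1-\alpha/2$ says exactly that $\kappa>1/2$. Fix $\gamma$ with
$$
\tfrac12<\gamma<\kappa<1 .
$$
Constants $C$ depend only on these exponents, on $d,c_0,M$, and on an upper bound for $\|b\|_\infty+[b]_\beta$. Further dependence is shown by a subscript.

**Two textbook inequalities.**

*Azuma–Hoeffding.* If $\xi_1,\dots,\xi_m$ are real martingale differences with $|\xi_i|\le K$, then $\|\sum_i\xi_i\|_p\le CK\sqrt{pm}$ for all $p\ge1$, with an absolute constant $C$.

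*Kolmogorov* [14, Theorem I.2.1]. Let $G$ be a continuous random field on $\mathbb R^d$ with values in a separable Banach space. Let $\eta\in(0,1)$ and $p>2d/\eta$. Suppose that $\|G(x)\|_p\le K$ and $\|G(x)-G(y)\|_p\le K|x-y|^\eta$ whenever $|x-y|\le1$. Then $E\|G\|_{C^{\eta/2}(B_m)}\le C_{m,p,\eta}K$, where $B_m=\{|x|\le m\}$.

**Smoothing.** Let $f_\delta$ be the convolution of $f$ with a standard mollifier supported in $\{|x|\le\delta\}$. For $\lambda\in(0,1)$ and $j=1,2$,
$$
\|f-f_\delta\|_\infty\le[f]_\lambda\delta^\lambda,\qquad \|D^jf_\delta\|_\infty\le C[f]_\lambda\delta^{\lambda-j}. \tag{2}
$$
For smooth $f$ and $0<h\le1$ this implies
$$
\|D^jR_hf\|_\infty\le C[f]_\theta\,h^{(\theta-j)/\alpha},\qquad j=1,2. \tag{3}
$$
For $j=1$, write $DR_hf=R_hDf_\delta+DR_h(f-f_\delta)$ with $\delta=h^{1/\alpha}$, and use (2) and (H1). For $j=2$, apply (H1) to $D^2R_hf=DR_{h/2}(DR_{h/2}f)$.

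**Size of the noise.** If $\alpha\ge1$, then
$$
E(1\wedge|L_h|)\le Ch^{1/\sigma},\qquad 0<h\le1. \tag{4}
$$
Indeed, put $\varepsilon=h^{1/\sigma}\ge h$ and use the Lévy–Itô decomposition [15, §19]. The compensated sum of the jumps of size at most $\varepsilon$ has second moment
$$
h\int_{|z|\le\varepsilon}|z|^2\,\nu(dz)\le Mh\varepsilon^{2-\sigma}=M\varepsilon^2. \tag{5}
$$
The compensated sum of the jumps of size in $(\varepsilon,1]$ has first absolute moment at most $2Mh\varepsilon^{1-\sigma}=2M\varepsilon$. A larger jump occurs with probability at most $Mh\le M\varepsilon$. This proves (4).

## 3. Three lemmas

In Sections 3 and 4 **the drift $b$ is smooth** and time runs over $[0,1]$. The constants do not depend on the derivatives of $b$.

With $Y=X-L$, equation (1) becomes the ordinary differential equation
$$
Y_t=x+\int_0^tb(Y_r+L_r)\,dr. \tag{6}
$$
It has a unique solution $Y_t(x)$, and $X^x=Y(x)+L$ is an adapted, time-homogeneous Markov process. Each map $Y_t$ is a diffeomorphism of $\mathbb R^d$. Its Jacobian $J_t^x=DY_t(x)$ is continuous in $(t,x)$ and satisfies
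$$
J_t^x=\mathrm{Id}+\int_0^tDb(X_r^x)\,J_r^x\,dr. \tag{7}
$$

The first lemma is the main estimate.

**Lemma 1.** *For smooth $f$, $x\in\mathbb R^d$ and $0<t\le1$,*
$$
|E\,Df(X_t^x)|\le C[f]_\theta\,t^{\kappa-1}.
$$

*Proof for $\alpha\ge1$.* Write $X=X^x$. For $k\ge0$ let $h_k=2^{-k}t$ and $t_k=t-h_k$. Take one Euler step from time $t_k$ to time $t$:
$$
W_k=L_t-L_{t_k},\qquad Z_k=X_{t_k}+h_kb(X_{t_k})+W_k .
$$
These variables have three properties.

- **(P1)** $W_k$ is independent of $Z_k-W_k$ and, if $k\ge1$, of $Z_{k-1}-W_k$.
- **(P2)** The function $Q_kf(y)=Ef(y+W_k)$ satisfies $\|D^jQ_kf\|_\infty\le C[f]_\theta h_k^{(\theta-j)/\alpha}$ for $j=1,2$.
- **(P3)** $E|X_t-Z_k|\le Ch_k^{1+\theta/\alpha}$.

Property (P1) holds because both differences are $\mathcal F_{t_k}$-measurable, and (P2) is (3). For (P3), Jensen's inequality and (4) give
$$
E|X_t-Z_k|\le\int_{t_k}^tE|b(X_r)-b(X_{t_k})|\,dr
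\le C\int_{t_k}^t\Big(h_k+E\big(1\wedge|L_r-L_{t_k}|\big)\Big)^\beta dr\le Ch_k^{1+\beta/\sigma},
$$
and $\beta/\sigma=\theta/\alpha$.

By (P1) and (P2),
$$
|E\,Df(Z_0)|\le\|DQ_0f\|_\infty\le C[f]_\theta t^{\kappa-1}.
$$
For $k\ge1$, integrate out $W_k$ and use all three properties:
$$
\begin{aligned}
|E\,Df(Z_k)-E\,Df(Z_{k-1})|
&=\big|E\big[DQ_kf(Z_k-W_k)-DQ_kf(Z_{k-1}-W_k)\big]\big|\\
&\le\|D^2Q_kf\|_\infty\,E|Z_k-Z_{k-1}|\\
&\le C[f]_\theta\,h_k^{(\theta-2)/\alpha+1+\theta/\alpha}=C[f]_\theta\,h_k^{2\kappa-1}.
\end{aligned}
$$
Since $\kappa>1/2$, these bounds sum to at most $C[f]_\theta\le C[f]_\theta t^{\kappa-1}$. Finally, $E\,Df(Z_k)\to E\,Df(X_t)$ by (P3). ∎

For a bounded measurable matrix-valued function $a$ on $[0,1]$, define
$$
\Gamma(a)=\sup_I\,|I|^{-\gamma}\Big|\int_Ia_r\,dr\Big|,
$$
where $I$ runs over the dyadic intervals $[i2^{-n},(i+1)2^{-n}]\subset[0,1]$. This is a seminorm, and $\Gamma(a)\le\sup_r|a_r|$.

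**Lemma 2.** *For smooth $f:\mathbb R^d\to\mathbb R^d$, $x\in\mathbb R^d$ and $p\ge1$,*
$$
\big\|\Gamma\big(Df(X^x)\big)\big\|_p\le C\sqrt p\,[f]_\theta .
$$

*Proof.* We may assume $[f]_\theta=1$ and treat a single entry $a_r$ of $Df(X_r^x)$. Write $A_I=\int_Ia_r\,dr$. The Markov property and Lemma 1 give $|E_sa_r|\le C(r-s)^{\kappa-1}$ for $r>s$. Hence
$$
|E_sA_{[s,t]}|\le C(t-s)^\kappa\quad\text{almost surely.} \tag{8}
$$

Fix a dyadic interval $I$. Cut it into $2^n$ equal pieces $[s,t]$, and let $T_n=\sum E_sA_{[s,t]}$, the sum being over the pieces. Then $A_I-T_n$ is a sum of $2^n$ orthogonal terms, each bounded by $2^{1-n}\|Df\|_\infty$. So $T_n\to A_I$ in $L^2$.

If $u$ denotes the midpoint of $[s,t]$, then
$$
T_{n+1}-T_n=\sum(E_u-E_s)A_{[u,t]} .
$$
These $2^n$ terms are martingale differences. By (8) and $E_s=E_sE_u$, each is bounded by $C(2^{-n}|I|)^\kappa$. The Azuma–Hoeffding inequality and $\kappa>1/2$ give
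$$
\|A_I\|_p\le\|T_0\|_p+C\sqrt p\sum_{n\ge0}2^{n/2}(2^{-n}|I|)^\kappa\le C\sqrt p\,|I|^\kappa .
$$

Now bound the supremum over $I$ by a sum. For $p\ge2/(\kappa-\gamma)$,
$$
E\,\Gamma(a)^p\le\sum_{n\ge0}2^n\big(C\sqrt p\,2^{-n(\kappa-\gamma)}\big)^p\le2\,(C\sqrt p)^p .
$$
Smaller $p$ follow by Jensen's inequality. ∎

The third lemma is deterministic. It is a form of Gronwall's inequality with $\Gamma(a)$ in place of $\int|a|$.

**Lemma 3.** *Let $a,\tilde a$ be bounded measurable functions from $[0,1]$ to square matrices. Suppose $\Gamma(a),\Gamma(\tilde a)\le\Lambda$, where $\Lambda\ge1$. Let $J_t=\mathrm{Id}+\int_0^ta_rJ_r\,dr$, and define $\tilde J$ from $\tilde a$ in the same way. Then for all $t\in[0,1]$,*
$$
|J_t|\le e^{C\Lambda^{1/\gamma}},\qquad |J_t-\tilde J_t|\le e^{C\Lambda^{1/\gamma}}\,\Gamma(a-\tilde a),
$$
*where $C$ depends only on $\gamma$. The same bounds hold for $|J_t^{-1}|$ and $|J_t^{-1}-\tilde J_t^{-1}|$.*

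*Proof.* For a dyadic interval $I=[s,t]$, put $A_I=\int_Ia_r\,dr$ and $K_I=J_tJ_s^{-1}-\mathrm{Id}$. If $I'$ and $I''$ are its left and right halves, then $\mathrm{Id}+K_I=(\mathrm{Id}+K_{I''})(\mathrm{Id}+K_{I'})$. Therefore
$$
K_I-A_I=(K_{I'}-A_{I'})+(K_{I''}-A_{I''})+K_{I''}K_{I'}. \tag{9}
$$
Let $c=4/(4^\gamma-2)>2$ and $w_n=\Lambda2^{-n\gamma}$. Let $n_0$ be the least $n$ with $cw_n\le1$, so that $2^{n_0}\le2(c\Lambda)^{1/\gamma}$. We claim that
$$
|K_I-A_I|\le cw_n^2\qquad\text{whenever }|I|=2^{-n},\ n\ge n_0. \tag{10}
$$
Since $|A_I|\le w_n$, inequality (10) implies $|K_I|\le2w_n$.

For large $n$, (10) holds because $a$ is bounded: the left side is $O(4^{-n})$, and $\gamma<1$. If (10) holds at level $n+1$, then (9) gives, at level $n$,
$$
|K_I-A_I|\le(2c+4)w_{n+1}^2=cw_n^2 .
$$
So (10) follows by downward induction.

If $t$ is a dyadic rational, then $[0,t]$ splits into at most $2^{n_0}$ dyadic intervals of length $2^{-n_0}$ and at most one of each smaller length. The matrix $J_t$ is the product of the corresponding factors $\mathrm{Id}+K_I$. As $w_{n_0}\le1$,
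$$
\log|J_t|\le2^{n_0}\cdot2w_{n_0}+\sum_{n>n_0}2w_n\le C\Lambda^{1/\gamma}.
$$
By continuity this holds for all $t$, which proves the first bound.

For the second bound, take any $\varepsilon>\Gamma(a-\tilde a)$. The block matrix
$$
\begin{pmatrix}J&(J-\tilde J)/\varepsilon\\0&\tilde J\end{pmatrix}
\quad\text{solves the linear equation with coefficient}\quad
\begin{pmatrix}a&(a-\tilde a)/\varepsilon\\0&\tilde a\end{pmatrix}.
$$
This coefficient has $\Gamma\le\Lambda+1\le2\Lambda$. Apply the first bound and let $\varepsilon\downarrow\Gamma(a-\tilde a)$.

Finally, $(J^{-1})^{\mathsf T}$ solves the linear equation with coefficient $-a^{\mathsf T}$. This gives the bounds for the inverses. ∎

## 4. Bounds on the Jacobian

Let $G(x)$ be the path $t\mapsto\big(J_t^x,(J_t^x)^{-1}\big)$, an element of the space of continuous paths on $[0,1]$ with the supremum norm. Put $\eta=(\beta-\theta)/3$.

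**Proposition 4.** *For $p\ge1$ and $|x-y|\le1$,*
$$
\|G(x)\|_p\le C_p,\qquad\|G(x)-G(y)\|_p\le C_p|x-y|^\eta .
$$

*Proof.* Let $a^x=Db(X^x)$ and $\Lambda=1+\Gamma(a^x)+\Gamma(a^y)$. By Lemma 2, $\|\Lambda\|_p\le C\sqrt p$ for all $p\ge1$. Expanding the exponential gives $Ee^{\Lambda^2/C}\le2$ for a suitable $C$. Since $1/\gamma<2$, the factor in Lemma 3 satisfies
$$
\big\|e^{C\Lambda^{1/\gamma}}\big\|_p\le C_p\qquad\text{for every }p. \tag{11}
$$
The first bound now follows from (7) and Lemma 3. Integrating the Jacobian along the segment from $x$ to $y$, we also get
$$
\big\|\sup_t|X_t^x-X_t^y|\big\|_p\le C_p|x-y|. \tag{12}
$$

For the second bound, let $x\ne y$ and $\delta=|x-y|^{1/3}$, and split $b=b_\delta+g$. By (2), the increments of $g$ over a distance $r$ are at most $2[b]_\beta(r\wedge\delta)^\beta$. Hence $[g]_\theta\le C\delta^{\beta-\theta}$. Also
$$
\Gamma(a^x-a^y)\le\Gamma\big(Dg(X^x)\big)+\Gamma\big(Dg(X^y)\big)+\|D^2b_\delta\|_\infty\sup_t|X_t^x-X_t^y| .
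$$
By Lemma 2, (2) and (12),
$$
\|\Gamma(a^x-a^y)\|_{2p}\le C_p\big(\delta^{\beta-\theta}+\delta^{-2}|x-y|\big)\le C_p|x-y|^\eta .
$$
Conclude with Lemma 3, (11) and the Cauchy–Schwarz inequality. ∎

## 5. Proof of Theorem B

Now let $b\in C_b^\beta$. The smooth drifts $b_{1/n}$ converge uniformly to $b$, and their supremum norms and Hölder seminorms are at most those of $b$. Let $Y^n$ and $G^n$ be the objects of Sections 3 and 4 for the drift $b_{1/n}$. Proposition 4 holds for them uniformly in $n$. In Steps 1–3 time runs over $[0,1]$.

**Step 1: a good subsequence for almost every $\omega$.** By Kolmogorov's criterion there are constants $C_m>0$ with $E\|G^n\|_{C^{\eta/2}(B_m)}\le C_m$ for all $n$. By Fatou's lemma, almost surely
$$
\liminf_{n\to\infty}\ \sum_{m\ge1}2^{-m}C_m^{-1}\|G^n\|_{C^{\eta/2}(B_m)}<\infty .
$$
Fix such an $\omega$, and a subsequence along which the sum is bounded. Along it, $DY_t^n$ and $(DY_t^n)^{-1}$ are bounded and equicontinuous on every ball, uniformly in $n$ and $t$. Steps 2 and 3 are deterministic.

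**Step 2: a flow of diffeomorphisms.** Let $\Psi_t^n$ be the inverse of the map $Y_t^n$. Both maps move points by at most $\|b\|_\infty$, and
$$
D\Psi_t^n=(DY_t^n)^{-1}\circ\Psi_t^n. \tag{13}
$$
So both are Lipschitz on every ball, uniformly in $n$ and $t$. Also, $Y^n$ is Lipschitz in $t$ with constant $\|b\|_\infty$. By Arzelà–Ascoli, a further subsequence of $Y^n$ converges locally uniformly on $[0,1]\times\mathbb R^d$ to a map $Y$. Passing to the limit in the equation shows that $Y(x)$ solves (6) for every $x$.

Fix $t$. By Arzelà–Ascoli again, $\Psi_t^n$, $DY_t^n$ and $(DY_t^n)^{-1}$ converge locally uniformly along a further subsequence. By (13), so does $D\Psi_t^n$. Hence $Y_t$ and $\Psi_t=\lim\Psi_t^n$ are $C^1$ and inverse to each other. The maps $\Psi_t$ are Lipschitz on every ball, uniformly in $t$.

**Step 3: uniqueness.** Let $y$ be any solution of (6) starting at $x$, and put $z_t=\Psi_t(y_t)$. Let $s<t$. The solutions $y$ and $Y(z_s)$ agree at time $s$, so on $[s,t]$ they differ by at most $2\|b\|_\infty(t-s)$. Inserting this in (6) gives
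$$
|y_t-Y_t(z_s)|\le C(t-s)^{1+\beta}.
$$
Both points lie within distance $\|b\|_\infty$ of $x$. Applying $\Psi_t$ to them yields
$$
|z_t-z_s|\le C_{\omega,x}(t-s)^{1+\beta}.
$$
So $z$ is constant, equal to $z_0=x$. Thus $y_t=Y_t(x)$ for all $t$.

**Step 4: all times, and adaptedness.** Steps 1–3 prove (a) and (b) on $[0,1]$, with $X^x=Y(x)+L$. Apply them to each of the Lévy processes $L_{k+\cdot}-L_k$, $k=0,1,\dots$, and let $\Omega_0$ be the intersection of the resulting events. The conclusions hold for all starting points at once, so composing the flows gives (a) and (b) on $[0,\infty)$.

Finally, fix $x$ and $\omega\in\Omega_0$, and solve the smooth equations on $[0,\infty)$. On each compact time interval, the *whole* sequence $Y^n(x)$ is bounded and uniformly Lipschitz in time. Each of its limit points solves (6). By uniqueness, the whole sequence converges, and
$$
X_t^x=\lim_{n\to\infty}\big(Y_t^n(x)+L_t\big)\quad\text{on }\Omega_0 .
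$$
Each term on the right is $\mathcal F_t$-measurable. So $X^x$ is adapted to the completed filtration. ∎

This proves Theorem B for $\alpha\in[1,2)$, and with it Theorem A.

## 6. The case $\alpha<1$

The assumption $\alpha\ge1$ was used only to construct variables $W_k,Z_k$ with properties (P1)–(P3) in Lemma 1. We now give a construction that works for every $\alpha\in(0,2)$. Instead of freezing the drift, we hide the recent small jumps from it. Conditioning on one part of the noise is also used in [3]; here that part changes with the scale.

Keep $t$, $h_k$ and $t_k$ as in Lemma 1, with $b$ smooth. Put
$$
\varepsilon_k=h_k^{1/\sigma},\qquad U_k=(t_k,t]\times\{0<|z|\le\varepsilon_k\}.
$$
Let $S_r^k$ be the compensated sum, up to time $r$, of the jumps with $(s,\Delta L_s)\in U_k$. Let $V^k$ solve
$$
V_r^k=x+\int_0^rb(V_s^k+L_s-S_s^k)\,ds,
$$
and set
$$
W_k=S_t^k,\qquad Z_k=V_t^k+L_t .
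$$

**Proof of (P1).** Let $\mathcal G_k$ be the completed $\sigma$-field generated by the Poisson jump measure of $L$ outside $U_k$. Then $S^k$ is independent of $\mathcal G_k$, while $L-S^k$ and $V^k$ are $\mathcal G_k$-measurable. Since $U_k\subset U_{k-1}$, we have $\mathcal G_{k-1}\subset\mathcal G_k$. So $Z_k-W_k$ and $Z_{k-1}-W_k$ are $\mathcal G_k$-measurable.

**Proof of (P2).** We have $L_t-L_{t_k}=W_k+\Pi+v$, where $v$ is a constant vector and $\Pi$ is the sum of the jumps in $(t_k,t]$ of size greater than $\varepsilon_k$. The variable $\Pi$ is independent of $W_k$. Its law is $e^{-|\mu|}\sum_{j\ge0}\mu^{*j}/j!$, where $\mu=h_k\,\nu|_{\{|z|>\varepsilon_k\}}$ has mass
$$
|\mu|\le h_k\varepsilon_k^{-\sigma}M=M .
$$
This law has a convolution inverse, the signed measure $\rho=e^{|\mu|}\sum_{j\ge0}(-1)^j\mu^{*j}/j!$, of total variation at most $e^{2M}$. Hence
$$
Q_kf(y)=\int R_{h_k}f(y-v+w)\,\rho(dw),
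$$
and (P2) follows from (3).

**Proof of (P3).** Let $e_k=\sup_{r\le t}|Y_r-V_r^k|$, so that $|X_t-Z_k|\le e_k$. The paths $Y$ and $V^k$ agree up to time $t_k$. Therefore
$$
e_k\le[b]_\beta\,h_ke_k^\beta+[b]_\beta\int_{t_k}^t|S_r^k|^\beta\,dr .
$$
By Young's inequality, the first term is at most $\frac12e_k+Ch_k^{1/(1-\beta)}$. The computation (5) is valid for every $\alpha$ and gives $E|S_r^k|^2\le M\varepsilon_k^2$. So $E|S_r^k|^\beta\le C\varepsilon_k^\beta=Ch_k^{\theta/\alpha}$, and
$$
Ee_k\le C\big(h_k^{1+\beta/(1-\beta)}+h_k^{1+\theta/\alpha}\big)\le Ch_k^{1+\theta/\alpha}.
$$
The last step uses $\beta>\theta$ and $1-\beta<\alpha$.

Thus Lemma 1 holds for every $\alpha\in(0,2)$. The rest of Sections 3–5 applies unchanged, and Theorem B is proved in full. ∎
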